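\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{exm}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\title{Optimal Near-Unit-Root Inference\\ with an Unknown Variance Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We study the autoregressive coefficient of a nonnegative process with unknown intercept whose conditional variance is an unknown function of the level, with elasticity anywhere between 0 and 2. We construct a single confidence interval for the stationary, mildly integrated and local-to-unity regimes. It has finite-sample coverage under arbitrary volatility dynamics, given a bound on one standardized conditional moment. Its length adapts to the regime and to the variance function, at an explicit rate and without logarithmic loss. The rate is optimal for every variance function in the local-to-unity regime, and for every power variance function throughout the range of roots considered, even among procedures that know the variance function. When the variance grows like $x^a$, the optimal rate at the unit root is $n^{(3-a)/2}$ for $a\le1$, $n^{2-a}$ for $1<a<3/2$, $\sqrt{n\log n}$ for $a=3/2$, and $\sqrt n$ for $a>3/2$. Local-to-unity can be distinguished from all mildly stationary alternatives if and only if the variance grows at most linearly.

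\section{Introduction}

Disaster counts, bankruptcy filings and interest rates are nonnegative and persistent, and they fluctuate more when they are high. Their persistence is measured by $\alpha$ in the equation $\E[X_t\mid\mathcal F_{t-1}]=\alpha X_{t-1}+\mu$. In practice one knows neither how close $\alpha$ is to one nor how the variance depends on the level. Both affect the behavior of the usual estimators.

The closest earlier work is \citet{ALYZ}. For affine processes, whose variance is linear in the level, they obtain the limit laws of least squares in the local-to-unity, mildly stationary and mildly explosive regimes, and feasible inference in the second of these. Their paper points to three further problems. The first is inference that is uniform across regimes. The second is a test that separates mild stationarity from local-to-unity. The third is a theory for non-affine variances $\beta x^a+\delta$, which their data call for: their estimate of $a$ for the federal funds rate is $0.60\pm0.13$. Power variances have long been standard for interest rates \citep{CKLS}, and \citet{RR} found by simulation that they strongly distort the power of Dickey--Fuller tests.

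This paper treats the three problems together, for a nonparametric class of variance functions. First, we construct an interval whose coverage requires no assumption on the regime, the initial value or the dynamics of volatility (Theorem~\ref{cover}). Second, we bound its length by an explicit functional of $\alpha$ and the variance function (Theorem~\ref{length}). The known rates for linear and affine models are special cases, and new phases appear when the variance is superlinear. Third, we prove a matching lower bound (Theorem~\ref{lower}). Where it applies, robustness to arbitrary volatility costs only a constant factor relative to infeasible generalized least squares (GLS). Fourth, we find the separation rate of unit root tests for every variance function in the class. Linear growth turns out to be exactly the limit up to which mild stationarity is always detectable (Corollary~\ref{test}).

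The main obstacle is that, across this class, there is no common scaling limit and the intercept need not be consistently estimable. We use two-sided bounds on occupation times in place of limit theory. These bounds also suggest the key instrument. At the informative levels $y$, the fraction of time spent near $y$ is of the order of $y$ divided by the conditional variance, which is the GLS instrument. A histogram of past levels can therefore replace an estimate of the variance function.

Section~\ref{setting} gives the assumptions and the rate. Section~\ref{interval} constructs the interval. Section~\ref{optimal} treats optimality and testing, and Section~\ref{conclusion} concludes. The proofs are in Appendix~\ref{app}.

\section{The setting}\label{setting}

\subsection{Autoregressions with level-dependent variance}

We observe $X_0,\dots,X_n$, adapted to a filtration $(\mathcal F_t)$, with
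\[
X_t=\alpha X_{t-1}+\mu+W_t .
\]
Write $\E_{t}$ for expectation given $\mathcal F_t$, and put
\[
Y_t=1+|X_{t-1}|,\qquad D_t=X_t-X_{t-1},\qquad V_t=\E_{t-1}W_t^2 .
\]
Two constants $p>2$ and $K\ge2$ are fixed. Everything else may depend on $n$.

\begin{Ass}\label{A1}
$\E_{t-1}W_t=0$, $V_t<\infty$ and $\E_{t-1}|W_t|^p\le KV_t^{p/2}$.
\end{Ass}

This is all that coverage will require. To describe the length of the interval, let $\mathcal V$ be the set of functions $v$ on $[1,\infty)$ such that
\[
v(1)=1,\qquad 1\le v(y')/v(y)\le (y'/y)^2\quad\text{for } y'\ge y .
\]

\begin{Ass}\label{A2}
$X_t\ge0$, $X_0\le K$, $1/K\le\mu\le K$, and $v(Y_t)/K\le V_t\le Kv(Y_t)$ for some $v\in\mathcal V$.
\end{Ass}

\begin{Ass}\label{A3}
Either (a) $1/2\le\alpha\le1+K/n$, or (b) $1+K/n<\alpha\le1+n^{-1/K}$ and $v(y)/y$ is nonincreasing.
\end{Ass}

The process need not be Markov, and the ratio $V_t/v(Y_t)$ may move arbitrarily within its bounds. Quadratic growth is the most that nonnegativity allows, because Assumption~\ref{A1} bounds $\sqrt{V_t}$ by a multiple of $\E_{t-1}|W_t|\le2(\alpha X_{t-1}+\mu)$.

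\subsection{Examples}

\begin{exm}[Affine processes]
The processes of \citet{ALYZ}, including INARCH, NBAR, ARG and ARG0, satisfy the moment and variance conditions with $v(y)=y$.
\end{exm}

\begin{exm}[Linear and INAR processes]
With nondegenerate nonnegative i.i.d.\ innovations having $p$ moments, the AR(1) model has $v=1$, and the INAR(1) model has $v(y)=1+(1-\alpha)(y-1)$.
\end{exm}

\begin{exm}[Power variance]
A variance $\beta x^a+\delta$ with $\beta,\delta>0$ and $0\le a\le2$ corresponds to $v(y)=y^a$. Random coefficient models and squared ARCH(1) processes have $a=2$.
\end{exm}

\begin{exm}[Gamma autoregression]\label{gamma}
For any $v\in\mathcal V$, let $X_0=0$ and let $X_t$ be conditionally gamma with mean $\alpha X_{t-1}+\mu$ and variance $v(Y_t)$. Denote the law of the sample by $P_{\alpha,\mu,v}$. If $\alpha$ and $\mu$ are bounded away from zero, so is the shape parameter. Assumption~\ref{A1} then holds with a constant that does not depend on $v$.
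\end{exm}

\subsection{Connection with other near-unit-root frameworks}

\paragraph{Uniform inference.}
\citet{Mik}, \citet{AG}, \citet{MP} and \citet{ALZ} give intervals that are uniformly valid over wide ranges of roots. They allow constant or stationary conditional variances, but not a variance that grows with a nearly integrated level.

\paragraph{Branching processes.}
\citet{WW} studied weighted least squares for a fixed offspring mean, and \citet{Lu} completed their theory for the intercept at the exact unit root. \citet{BC} treat the local-to-unity INARCH model with known intercept. In these papers the variance is affine.

\paragraph{Diffusions.}
\citet{CHLS} showed that superlinear variance can by itself induce stationarity. \citet{JP} and \citet{KP} develop limit theory for a fixed recurrent diffusion, and \citet{MRD} study drift estimation in the ergodic power variance model. Here the root and the variance function are both unknown and may drift with $n$.

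\subsection{The rate}

Let $N=N(\alpha)=\min\{n,\max(1,|1-\alpha|^{-1})\}$ be the time scale of the process, and define
\begin{equation}\label{qS}
q(y)=\min\Big\{1,\ \frac y{v(y)},\ \frac Ny\Big\},\qquad S=\int_1^n q(y)^2\,dy .
\end{equation}
The rate $r=r_n(\alpha,v)$ is given by
\begin{equation}\label{rate}
r^2=\begin{cases}
nS+\dfrac{N^3}{v(N)}\,\1\{v(N)\le N\}&\text{under Assumption \ref{A3}(a)},\\[3mm]
\dfrac{N^3\alpha^{2n}}{v(N\alpha^n)}&\text{under Assumption \ref{A3}(b)}.
\end{cases}
\end{equation}
To interpret the first line, note that the process spends at most a fraction of order $q(y)$ of its time in $[y,2y)$. Each such observation carries information $y^2/v(y)$, which equals $yq(y)$ where the middle term of \eqref{qS} is the smallest. Adding over dyadic levels gives $nS$. The other term comes from the initial climb to level $N$, which resembles a deterministic trend when $v(N)$ is small. Table~\ref{tab} evaluates \eqref{rate} for power variances.

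\begin{table}[ht]
\centering\small
\caption{Order of $r_n$ for $v(y)=y^a$. Every rate shown is attained by the same interval and cannot be improved. In the last column $k_n$ grows at least like a power of $n$.}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
&Local-to-unity&Mildly stationary&Mildly explosive\\
&$\alpha=1+\gamma/n$&$\alpha=1-1/k_n$&$\alpha=1+1/k_n$\\
\midrule
$0\le a\le1$&$n^{(3-a)/2}$&$\sqrt{nk_n}+k_n^{(3-a)/2}$&$k_n^{(3-a)/2}\alpha^{(1-a/2)n}$\\
$1<a<3/2$&$n^{2-a}$&$\sqrt n\,\min\{n,k_n^{1/(2-a)}\}^{3/2-a}$&not treated\\
$a=3/2$&$\sqrt{n\log n}$&$\sqrt{n\log k_n}$&not treated\\
$3/2<a\le2$&$\sqrt n$&$\sqrt n$&not treated\\
\bottomrule
\end{tabular}
\end{table}

\section{A confidence interval for all regimes}\label{interval}

\subsection{Testing one moment condition}

For a candidate $\theta'=(\alpha',\mu')$, let $e_t=X_t-\alpha'X_{t-1}-\mu'$. An \emph{instrument} is a sequence $w=(w_t)$ with $w_t$ measurable with respect to $\mathcal F_{t-1}$. Given $\eta>0$, put
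\[
\psi(u)=e^{u-u^2}\1\{|u|\le\eta\},\qquad \pi_j=\frac1{2(|j|+1)(|j|+2)},
\]
so that $\sum_{j\in\mathbb Z}\pi_j\le1$. The evidence that $w$ provides against $\theta'$ is
\[
\cE(w;\theta')=\sum_{|j|\le n^2}\frac{\pi_j}2\Big[\prod_{t=1}^n\psi(2^{-j}w_te_t)+\prod_{t=1}^n\psi(-2^{-j}w_te_t)\Big].
\]
Mixing supermartingales over scales is a classical device \citep{Rob,PKL,HRMS}, which \citet{Vovk} applied to the Gaussian AR(1) model. It usually costs an iterated logarithm. We avoid that cost by normalizing each instrument with earlier data, so that the relevant $j$ stays bounded.

\subsection{The instruments}

Let $J_0=\{1,\dots,\lfloor n/2\rfloor\}$, and let $J_1$ contain the remaining dates. There are three families of instruments, one for each source of information about $\alpha$.

\paragraph{Trends.}
For $i\ge0$ with $m=2^i\le n/3$, let $w^{\mathrm{tr},1,i}$ and $w^{\mathrm{tr},2,i}$ be the indicators of the blocks $(m,2m]$ and $(n-2m,n-m]$, each divided by its own $\hat\sigma$. Here
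\begin{equation}\label{sigtr}
\hat\sigma^2=1+\min_{x\in\mathbb R}\sum_t(D_t-xY_t)^2,
\end{equation}
and the sum runs over the $m$ dates just before the block, which we call its pilot.

\paragraph{Oscillations.}
Let $\hat y$ be the mean of $Y_t$ over $J_0$, let $\hat s$ be one plus the mean of $|Y_t-\hat y|$ over $J_0$, and put $\hat Z_t=(Y_t-\hat y)/\hat s$. For $l=1,2$, define the self-weighted instruments \citep[cf.][]{Ling}
\begin{equation}\label{sigos}
w_t^{\mathrm{os},l}=\frac{\1\{t\in J_1\}\,\hat Z_t^{\,l-1}}{\hat\sigma\,(1+\hat Z_t^2)},\qquad
\hat\sigma^2=1+\sum_{t\in J_0}\frac{D_t^2}{1+\hat Z_t^2}.
\end{equation}

\paragraph{Excursions.}
With $\kappa(u)=\min(u,1/u)^2$, form the smoothed histogram
\[
g(y)=\frac1n\sum_{t\in J_0}\kappa(Y_t/y),\qquad \hat S=\int_1^\infty g(y)^2\,dy .
\]
For $0\le i\le n$ and $\hat h=2^i\hat S$, put
\[
w_t^{\mathrm{ex},1,i}=\frac{\1\{t\in J_1,\ Y_t\le\hat h\}}{\sqrt{n\hat h}},\qquad
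w_t^{\mathrm{ex},2,i}=\frac{g(Y_t)\,\1\{t\in J_1,\ Y_t>2\hat h\}}{\sqrt{n\hat S}} .
\]
Comparing a low group with a high group removes the intercept, as in the grouping method of \citet{Wald}.

\medskip
With $i(\alpha')=\lfloor\log_2N(\alpha')\rfloor$, the total evidence is
\[
\cE(\theta')=\frac16\sum_{l=1}^2\Big[\sum_i\pi_{i-i(\alpha')}\,\cE(w^{\mathrm{tr},l,i};\theta')+\cE(w^{\mathrm{os},l};\theta')+\sum_i\pi_i\,\cE(w^{\mathrm{ex},l,i};\theta')\Big].
\]
Let $\Theta_n=[-e^n,e^n]^2$. For $\varepsilon\in(0,1)$, the confidence interval $\cC_n$ is the convex hull of
\[
\{\alpha':\ \cE(\alpha',\mu')<1/\varepsilon\ \text{ for some $\mu'$ with }(\alpha',\mu')\in\Theta_n\}.
\]

\subsection{Coverage and length}

\begin{theo}\label{cover}
There is $\eta_0=\eta_0(p,K)>0$ with the following property. If $\eta\le\eta_0$, then for every $n\ge3$ and every real-valued process satisfying Assumption~\ref{A1} with $(\alpha,\mu)\in\Theta_n$,
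\[
\E[\cE(\alpha,\mu)]\le1\qquad\text{and}\qquad\PP(\alpha\in\cC_n)\ge1-\varepsilon .
\]
\end{theo}
\begin{proof}See Appendix~\ref{pcover}.\end{proof}

If $p$ and $K$ are unknown, one can take $\eta=1/\log n$. The conclusion then holds for all $n$ beyond a threshold that depends only on $p$ and $K$. From now on we assume that $\eta\le\eta_0$ for large $n$ and that $1/\eta=O(\log n)$. This covers both a fixed $\eta$ and $\eta=1/\log n$.

\begin{theo}\label{length}
Let $\mathcal P_n$ be the class of all models satisfying Assumptions~\ref{A1}--\ref{A3}. Then
\[
\lim_{C\to\infty}\ \limsup_{n\to\infty}\ \sup_{\mathcal P_n}\ \PP\Big(\cC_n\not\subset\Big[\alpha-\frac C{r_n(\alpha,v)},\ \alpha+\frac C{r_n(\alpha,v)}\Big]\Big)=0 .
\]
Moreover, any estimator $(\hat\alpha,\hat\mu)\in\Theta_n$ with $\cE(\hat\alpha,\hat\mu)\le1+\inf_{\Theta_n}\cE$ satisfies $\hat\alpha-\alpha=O_p(1/r_n(\alpha,v))$, uniformly over $\mathcal P_n$.
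\end{theo}
\begin{proof}See Appendix~\ref{plength}.\end{proof}

\section{Optimality and testing}\label{optimal}

\subsection{The lower bound}

A statistician who observed the conditional variances would use GLS, with standard error $I_n^{-1/2}$, where
\[
I_n=\min_{x\in\mathbb R}\sum_{t=1}^n\frac{(X_{t-1}-x)^2}{V_t}.
\]

\begin{theo}\label{lower}
Consider a sequence of models satisfying Assumptions~\ref{A1}--\ref{A3} and at least one of the following conditions:
\[
(1)\ \ \alpha\ge1-K/n;\qquad(2)\ \ v(N)\ge N/K;\qquad(3)\ \ v(y)/y^{1-1/K}\text{ is nonincreasing}.
\]
\begin{enumerate}
\item[a)] $I_n=O_p(r^2)$. Hence the length of $\cC_n$ is $O_p(I_n^{-1/2})$.
\item[b)] If $\alpha'-\alpha=o(1/r)$, there is $\mu'=\mu+o(1)$ such that the total variation distance between the laws $P_{\alpha,\mu,v}$ and $P_{\alpha',\mu',v}$ of Example~\ref{gamma} tends to zero. Under (1) or (2), one can take $\mu'=\mu$.
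\end{enumerate}
\end{theo}
\begin{proof}See Appendix~\ref{plower}.\end{proof}

By part b), an interval with level $1-\varepsilon$ in the gamma model contains both $\alpha$ and $\alpha'$ with probability at least $1-2\varepsilon-o(1)$, even if it uses the true $v$. Condition (1) puts no further restriction on $v$. Every power function satisfies (2) or, for large $K$, (3).

\subsection{Comparison with linear and affine models}

For $a=1$, Table~\ref{tab} gives $n$, $\sqrt{nk_n}$ and $k_n\alpha^{n/2}$, the three rates of \citet{ALYZ}. For $a=0$ it gives the rates of the linear model with intercept \citep{Fei,LL}. For intermediate exponents under mild stationarity, the initial climb is more informative than the rest of the sample exactly when $k_n\gg n^{1/(2-a)}$.

The superlinear rows can be read informally as follows. At the unit root, the mean grows like $\mu t$, but it is carried by rare excursions. The largest reach height $n$ and last about $n^{2-a}$ periods. For $a<3/2$ they contain most of the information, and their duration is the rate. For $a>3/2$ the many small excursions dominate. At $a=3/2$, each of the $\log_2n$ dyadic levels contributes equally.

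\subsection{Testing for mild stationarity}

By Theorem~\ref{cover}, rejecting a set of values of $\alpha$ when it does not meet $\cC_n$ gives a test of level $\varepsilon$.

\begin{cor}\label{test}
Consider alternatives $\alpha=1-1/k_n$, with $k_n\ge2$, under Assumptions~\ref{A1} and \ref{A2}.
\begin{enumerate}
\item[a)] The test of $\alpha=1$ based on $\cC_n$ has power tending to one if $k_n/r_n(1,v)\to0$. If $k_n/r_n(1,v)\to\infty$, then in the gamma model the power of every test exceeds its size by at most $o(1)$, even when $v$ and $\mu$ are known.
\item[b)] Fix $v\in\mathcal V$ and $\Gamma\ge0$. If $v(y)/y$ is bounded, the test of $|\alpha-1|\le\Gamma/n$ based on $\cC_n$ is consistent against every sequence $k_n=o(n)$. If $v(y)/y$ is unbounded, no test of level $\varepsilon$ in the gamma model is consistent against all sequences with $k_n\to\infty$ and $k_n=o(n)$.
\end{enumerate}
\end{cor}
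\begin{proof}See Appendix~\ref{ptest}.\end{proof}

For example, if $v(y)=y^{5/4}$, the mildly stationary root $1-n^{-0.8}$ cannot be distinguished from a unit root. If $v(y)=y^{0.6}$, even the root $1-1/n$ can.

\section{Conclusion}\label{conclusion}

One interval is valid under arbitrary volatility and attains the rate \eqref{rate} without knowledge of the regime or the variance function. That rate determines which departures from a unit root are detectable.

Three questions remain. The interval is conservative, and we have neither optimized its constants nor studied it numerically. In the mildly explosive regime, the length is bounded only for elasticities up to one. Finally, Theorem~\ref{lower} omits mildly stationary models in which $v(N)$ is much smaller than $N$ although the elasticity of $v$ is not bounded away from one. There the early observations may be unusually informative about $\mu$, and we do not claim that \eqref{rate} is optimal.

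\appendix
\section{Appendix}\label{app}

\subsection{Proof of Theorem \ref{cover}}\label{pcover}

Let $U$ satisfy $\E U^2=s^2>0$ and $\E|U|^p\le Ks^p$. By H\"older's inequality, $3s^2/4\le K^{2/p}s^2\,\PP(|U|>s/2)^{1-2/p}$. Hence
\begin{equation}\label{PZ}
\PP(|U|>s/2)\ge c_0=c_0(p,K)>0 .
\end{equation}
Suppose also that $\E U=0$. We claim that $\E\psi(U)\le1$ if $\eta$ is small, whatever the value of $s$.

If $s>2\eta$, then $\E\psi(U)\le e^\eta(1-c_0)\le1$ for small $\eta$. Now let $s\le2\eta$. For small $\eta\le1/2$ and all real $u$,
\[
\psi(u)\le1+u-\tfrac14\min(u^2,\eta^2)+|2u|^p .
\]
For $|u|\le\eta$ this follows from $e^{u-u^2}=1+u-u^2/2+O(u^3)$, and for $|u|>\eta$ the right side is positive. By \eqref{PZ}, $\E\psi(U)\le1-c_0s^2/16+2^pKs^p$, which is at most one for small $\eta$. The claim is trivial if $s=0$.

At the true parameter, $e_t=W_t$. Applied conditionally to $U=\pm2^{-j}w_tW_t$, the claim shows that each product in $\cE(\alpha,\mu)$ has expectation at most one. The weights are deterministic and sum to at most one. Markov's inequality completes the proof.\qed

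\subsection{Occupation times}\label{occ}

From here on, Assumptions~\ref{A1} and \ref{A2} hold and $n$ is large. The symbols $\lesssim$ and $\asymp$ hide positive constants. In Lemmas~\ref{up} and \ref{down} these depend only on $p$ and $K$. Elsewhere they may depend on the sequence of models and on constants already chosen, but never on $n$ or $\theta'$. A statement holds \emph{with high probability} (w.h.p.) if, for each $\zeta>0$, its constants can be chosen so that it has probability at least $1-\zeta$ for large $n$. Sums over $h$ run over $h=1,2,4,\dots$. We write
\[
\rho(y)=y^2/v(y),\qquad b_t=\E_{t-1}D_t=\mu+(\alpha-1)X_{t-1}.
\]
Note that $\rho\in\mathcal V$. Two elementary facts are used repeatedly.
\begin{enumerate}
\item[(F1)] Suppose that the conditional variances of a martingale difference sequence sum to at most $x^2$ on some event. On that event, its sum is $O_p(x)$ and its sum of squares is $O_p(x^2)$. To see this, stop before the cumulated variance exceeds $x^2$.
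\item[(F2)] By \eqref{PZ}, with a larger $K$ for $D_t$, each of $|W_t|$ and $|D_t|$ exceeds $\sqrt{V_t}/2$ with conditional probability bounded below. Suppose that a predictable rule selects at least $k$ dates, all with $V_t\ge x$. Then the sums of $W_t^2$ and of $D_t^2$ over these dates are $\gtrsim kx$, outside an event of probability $O(1/k)$. This is Chebyshev's inequality for the number of exceedances among the first $k$ selected dates.
\end{enumerate}

In the rest of this subsection Assumption~\ref{A3}(a) holds, so that
\begin{equation}\label{drift}
\mu-Y_t/N\le b_t\le K+KY_t/n,\qquad b_t^2\lesssim1+Y_t^2/N^2 .
\end{equation}
The function $q$ satisfies $q(1)=1$ and
\begin{equation}\label{qreg}
q(y')\le q(y)\max(y/y',\,y'/y).
\end{equation}
Together with \eqref{qS}, this gives, for each fixed $M$,
\begin{equation}\label{Sfacts}
\tfrac12\le S\le2N,\qquad\sum_{h\le Mn}hq(h)^2\lesssim S,\qquad yq(y)^2\lesssim S\quad(1\le y\le Mn).
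\end{equation}
In particular, $S\asymp N$ if $v(N)=O(N)$. If $v(N)/N\to\infty$, then $q(N)\to0$, and $S=o(N)$ by \eqref{qreg} and dominated convergence in the variable $y/N$.

Both lemmas below rest on a smoothed discrete analogue of Tanaka's formula. For $f_h(y)=hy/(h+y)$, with $f_h'(y)=h^2/(h+y)^2$, direct calculation gives
\begin{equation}\label{tanaka}
f_h(Y_{t+1})-f_h(Y_t)=f_h'(Y_t)D_t-\Lambda_t,\qquad
\Lambda_t=\frac{h^2D_t^2}{(h+Y_t)^2(h+Y_{t+1})}.
\end{equation}
Let $\varphi_h=n^{-1}\#\{t\le n:h\le Y_t<2h\}$.

\begin{lemma}\label{up}
For $1\le t_0\le m\le n$ and real $h,M\ge1$:
\begin{enumerate}
\item[a)] $\E Y_m\lesssim N$ and $\PP(\max_{t\le m}Y_t>Mm)\lesssim1/M$;
\item[b)] $\E_{t_0-1}\#\{t_0\le t\le m:h\le Y_t<2h\}\lesssim(m+Y_{t_0})\,h/v(h)$;
\item[c)] $\E\varphi_h\lesssim q(h)$ and $\E\varphi_h^2\lesssim(1+h/n)\,h^2/v(h)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The first bound follows from the recursion for the mean. For the second, apply the maximal inequality to the nonnegative supermartingale $(1+K/n)^{-t}Y_t+K(m-t)$, $t\le m$. The same supermartingale gives $\E_{t_0-1}Y_t\lesssim m+Y_{t_0}$ for $t_0\le t\le m$.

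b) Sum \eqref{tanaka} and use \eqref{drift}, $0\le f_h(y)\le y$ and $0\le f_h'\le1$. This gives $\E_{t_0-1}\sum_{t=t_0}^m\Lambda_t\lesssim m+Y_{t_0}$. If $h\le Y_t<2h$, then $\Lambda_t\ge D_t^2/\{9(3h+|D_t|)\}$, which increases with $|D_t|$. Since $V_t\asymp v(h)\le h^2$, fact (F2) gives $\E_{t-1}\Lambda_t\gtrsim v(h)/h$ at such dates.

c) The first bound combines $\varphi_h\le1$, part b) and $\E Y_t\lesssim N$. For the second, the squared number of visits to $[h,2h)$ is at most twice the sum, over visits, of the number of visits from that date on. Apply b) twice.
\end{proof}

\begin{lemma}\label{down}
Let $1\le h\le m\le n$ and $M\ge2$, and let $J\subset[1,m]$ consist of at least $m/3$ consecutive dates. Put
\[
R=\sqrt{\frac hm}+\frac h{N^2}+\frac1{mN}\sum_{t\le m}\E[Y_tf_h'(Y_t)].
\]
Outside an event of probability $\lesssim R+1/M$, either $Y_t>h$ for at least half of the dates in $J$, or
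\begin{equation}\label{band}
\#\{t\in J:\ h/M\le Y_t\le Mh\}\ge\frac{mh}{Mv(h)} .
\end{equation}
\end{lemma}

\begin{proof}
If the first alternative fails, then $\mu\sum_Jf_h'(Y_t)\ge m/(24K)$. By \eqref{tanaka}, \eqref{drift} and $0\le f_h\le h$,
\[
\sum_J\Lambda_t\ge\frac m{24K}-\frac1N\sum_JY_tf_h'(Y_t)-\Big|\sum_Jf_h'(Y_t)W_t\Big|-h .
\]
By Lemma~\ref{up}b), the martingale has variance $\lesssim m\sum_{j\ge0}2^jf_h'(2^j)^2\lesssim mh$. So, outside an event of probability $\lesssim R$, failure of the first alternative implies $\sum_J\Lambda_t\ge m/(48K)$.

On the other hand, \eqref{drift} and $v\ge1$ give
\[
\E_{t-1}\Lambda_t\lesssim\frac{h\,v(Y_t)}{(h+Y_t)^2}+\frac h{N^2},\qquad\text{where}\quad\frac{h\,v(Y_t)}{(h+Y_t)^2}\le\frac{v(h)}h .
\]
Let $\Sigma$ be the sum of $\Lambda_t$ over the dates of $J$ with $Y_t\notin[h/M,Mh]$ and over the first $\lfloor mh/(Mv(h))\rfloor$ other dates of $J$. Use Lemma~\ref{up}b) for the former and the bound $v(h)/h$ for the latter. This gives $\E\Sigma\lesssim m/M+mh/N^2$. If \eqref{band} fails, then $\sum_J\Lambda_t=\Sigma$. Markov's inequality for $\Sigma$ finishes the proof.
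\end{proof}

When $\alpha=1-1/N$, we also use the standardized process
\[
Z_t=(Y_t-\bar y)/s,\qquad \bar y=1+\mu N,\qquad s^2=Nv(N).
\]
Since $v(y)\le v(N)(1+y^2/N^2)$, it satisfies
\begin{equation}\label{Z}
Z_{t+1}-Z_t=-\frac{Z_t}N+\frac{W_t}s,\qquad V_t\lesssim v(N)\Big(1+\frac{v(N)}NZ_t^2\Big).
\end{equation}
If $v(N)/N\to0$, this gives $\E Z_{t+1}^2\le(1-\frac1{2N})\E Z_t^2+C/N$. As $Z_1^2\lesssim N/v(N)$, we then have
\begin{equation}\label{Z2}
\sum_{t\le n}\E Z_t^2\lesssim n+N^2/v(N).
\end{equation}

\subsection{Proof of Theorem \ref{length}}\label{plength}

The statement on $\hat\alpha$ follows from the statement on $\cC_n$. Indeed, Theorem~\ref{cover} gives $\PP(\hat\alpha\notin\cC_n)\le\varepsilon/(1-\varepsilon)$, and $\varepsilon$ is arbitrary.

For the statement on $\cC_n$, it suffices to show that every sequence of models has a subsequence along which $r\sup_{\alpha'\in\cC_n}|\alpha'-\alpha|=O_p(1)$, where $\sup\emptyset=0$. If Assumption~\ref{A3}(b) holds with $n/N$ bounded, then (a) holds with a larger $K$, and the two expressions in \eqref{rate} have the same order. We may therefore assume that one of four cases occurs:
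\begin{center}
\begin{tabular}{lll}
Trend:&(a), $nv(N)=O(N^2)$,&$r^2\asymp N\rho(N)$;\\
Explosion:&(b), $n/N\to\infty$,&$r^2=N\rho(N\alpha^n)$;\\
Oscillation:&(a), $v(N)=O(N)$, $nv(N)/N^2\to\infty$,&$r^2\asymp nN$;\\
Excursion:&(a), $v(N)/N\to\infty$,&$r^2=nS$.
\end{tabular}
\end{center}
Write $e_t=W_t+d(Y_t)$, where $d$ is an affine function with slope $\alpha-\alpha'$. In each case we verify the hypotheses of the following lemma.

\begin{lemma}\label{power}
Let $w^1,w^2$ be two of the instruments, with nonrandom indices, and put $A=A(\theta')=\max_l|\sum_tw^l_td(Y_t)|$. Suppose that for some $c>0$, w.h.p., the following hold for $l=1,2$ and all $\theta'\in\Theta_n$:
\begin{enumerate}
\item[(i)] $\sum_t(w_t^l)^2V_t\lesssim1$ and $\max_t(w^l_t)^2V_t\le n^{-c}$;
\item[(ii)] $r|\alpha'-\alpha|\lesssim A$;
\item[(iii)] $\sum_t\{w^l_td(Y_t)\}^2\le n^{-c}A^2$;
\item[(iv)] the weight of $w^l$ in $\cE(\theta')$ is $\gtrsim1/\log^2(2+A)$.
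\end{enumerate}
Then $r\sup_{\alpha'\in\cC_n}|\alpha'-\alpha|=O_p(1)$.
\end{lemma}

\begin{proof}
By (i) and (F1), $|\sum w^l_tW_t|+\sum(w^l_tW_t)^2\le C_1$ w.h.p. Up to the first violation of (i), the $p$th absolute moments of $w^l_tW_t$ sum to $O(n^{-c(p/2-1)})$. Hence $\max_t|w^l_tW_t|\le\eta/2$ w.h.p. Moreover, w.h.p.\ $A\le e^{Cn}$ on $\Theta_n$, because $(w^l_t)^2\le K$ by (i) and $\E Y_t\lesssim2^t$.

Work on these events and fix $\theta'$ with $A\ge3$. Take the least $j\ge0$ with $2^{-j}A\le\log^2n$. Then $j\lesssim\log A\lesssim n$. Choose $l$ and a sign such that $\pm\sum w^l_td(Y_t)=A$, and put $u_t=\pm2^{-j}w^l_te_t$. By (iii), for large $n$,
\[
\max_t|u_t|\le\eta,\qquad\sum_t(u_t-u_t^2)\ge\min(A,\tfrac12\log^2n)-3C_1-1 .
\]
Keeping only this product in $\cE(\theta')$ and using (iv), we get
\[
\log\cE(\theta')\ge\min(A,\tfrac12\log^2n)-4\log\log A-C_2 .
\]
Since $\log\log A\le\log(Cn)$, the right side exceeds $\log(1/\varepsilon)$ once $A$ and $n$ exceed suitable constants. Thus $A$ is bounded on $\{\cE<1/\varepsilon\}$, and (ii) concludes.
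\end{proof}

\subsubsection*{The trend and explosion cases}

Let $L=N$ in the trend case and $L=N\alpha^n$ in the explosion case. In both, $r^2\asymp NL^2/v(L)\gtrsim nN$, and $N$ grows at least like a power of $n$. We first find two trend instruments, with block lengths $m_1,m_2\asymp N$, such that w.h.p.:
\begin{enumerate}
\item[(P)] $Y_t\lesssim L$ on both blocks and both pilots; each pilot has $\gtrsim N$ dates with $Y_t\gtrsim L$; and the block means $y_1,y_2$ of $Y_t$ satisfy $y_2-y_1\gtrsim L$.
\end{enumerate}

\emph{Trend case.} Here $v(N)\lesssim N$. Let $m\le N$ with $m\asymp N$, and apply Lemma~\ref{down} with $h=m/M^2$. Since $yf_h'(y)\le h$, we have $R\lesssim1/M$. Under either alternative of the lemma, $J$ has $\gtrsim N$ dates with $Y_t\gtrsim N$. So this holds w.h.p.

Take a dyadic $m_2\in(N/8,N/4]$. The block $(m_2,2m_2]$ then has mean $y_2\ge c_1N$ w.h.p. Next take a dyadic $m_1\asymp N$ so small that, by Lemma~\ref{up}a), $\max_{t\le2m_1}Y_t\le c_1N/2$ with probability as close to one as desired. The previous paragraph also applies to the pilots $[1,m_l]$, and Lemma~\ref{up}a) gives the upper bound. This proves (P).

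\emph{Explosion case.} Here $\alpha=1+1/N$ and $v(y)\le y$. The process $U_t=\alpha^{-t}(X_t+\mu N)$ is a nonnegative martingale, so w.h.p.
\begin{equation}\label{expup}
Y_t\lesssim N\alpha^t\quad\text{for all }t\le n .
\end{equation}
Let $\tau$ be the first date with $X_t\ge MN$, and let $\tau'=\tau\wedge n$. Since $b_t\ge\mu$ and $X_{\tau'}\le2MN+K+\max_{t\le\tau'}|W_t|$,
\[
\mu\E\tau'\le\E X_{\tau'}\le2MN+K+\{K(1+MN)\E\tau'\}^{1/2}.
\]
Hence $\E\tau'=O(MN)$, and $\tau\lesssim N$ w.h.p. On $\{\tau\le n\}$, with $C$ independent of $M$,
\[
\E_\tau(U_n-U_\tau)^2\le C\sum_{t>\tau}\alpha^{-t}U_\tau\le CN\alpha^{-\tau}U_\tau\le CU_\tau^2/M .
\]
By Doob's inequality, $U_t\ge U_\tau/2$ for all $t\ge\tau$, except with probability $4C/M$. Therefore $Y_t\asymp N\alpha^t$ for all $t\in[n/2,n]$, w.h.p. Take the blocks $(n-2m_l,n-m_l]$, with dyadic $m_2\in[N,2N)$ and with $m_1/m_2$ a large fixed power of two. This proves (P).

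\emph{Verification of (i)--(iv).} We claim that both normalizers \eqref{sigtr} satisfy $\hat\sigma^2\asymp Nv(L)$ w.h.p. Use Euclidean norms over the pilot. By (P), (F1) and (F2), w.h.p.
\[
\|W\|^2\asymp Nv(L),\qquad\Big|\sum W_t\Big|\lesssim\sqrt{Nv(L)},\qquad\xi:=\frac{|\langle W,Y\rangle|}{\|Y\|}\lesssim\sqrt{v(L)} .
\]
We have $D-xY=W+u$, where $u_t=c_*+x'Y_t$, $c_*=\mu+1-\alpha$ and $x'=\alpha-1-x$. Taking $x'=0$ gives the upper bound. For any $x'$ we have $|x'|\,\|Y\|\le\|u\|+|c_*|\sqrt{m_l}$, so
\[
\|W+u\|^2\ge\|W\|^2-2|c_*|\Big|\sum W_t\Big|-2\xi|c_*|\sqrt{m_l}-\xi^2=\|W\|^2-o(Nv(L)).
\]
This proves the claim.

It follows that $(w^l_t)^2V_t\lesssim1/N$ on the blocks, which gives (i). By the definition of $A$,
\[
|d(y_l)|\le A\hat\sigma/m_l\lesssim A\sqrt{v(L)/N}\asymp AL/r .
\]
Since $y_2-y_1\gtrsim L$, this gives (ii). It also shows that $|d(Y_t)|\lesssim A\sqrt{v(L)/N}$ on both blocks. The sum in (iii) is therefore $\lesssim A^2/N$.

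For (iv), it is enough to show that $|\log(N'/N)|\lesssim\log(2+A)$, where $N'=N(\alpha')$. The function $1/N(\cdot)$ is 1-Lipschitz, so $N/N'\le1+N|\alpha'-\alpha|\lesssim1+A$. If $N'>2N$, then $|\alpha'-\alpha|\ge1/(2N)$, and (ii) gives $A\gtrsim r/N\gtrsim\sqrt{n/N}\ge\sqrt{N'/N}$.

\subsubsection*{The oscillation case}

Here $n/N\to\infty$, so $\alpha=1-1/N$, and $s\lesssim N$. We may assume that $v(N)/N$ converges. Then
\begin{equation}\label{tight}
n^{-1}\sum_{t\le n}\E|Z_t|\lesssim1 .
\end{equation}
This follows from \eqref{Z2} if the limit is zero, and from $\E Y_t\lesssim N\asymp s$ otherwise.

\emph{Step 1: the process does not concentrate at a point.} Fix $z\in\mathbb R$. We show that there is $c_z>0$ such that, with probability tending to one, each of $J_0$ and $J_1$ has at least $c_zn$ dates with $|Z_t-z|\ge c_z$.

Let $\chi$ be smooth, with $\1_{[-1,1]}\le\chi\le\1_{[-2,2]}$. Put $F(u)=(u-2z)^2\chi(u/M)$, where $M\ge4(1+|z|)$. Write $\Delta_t=Z_{t+1}-Z_t$ and $\Delta F_t=F(Z_{t+1})-F(Z_t)$. If $|Z_t-z|\le1$, then
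\[
F(Z_{t+1})\ge(Z_{t+1}-2z)^2-4\Delta_t^2\1\{|\Delta_t|>M/2\},
\]
and $\E_{t-1}|\Delta_t|^p\le C_z/N$ by \eqref{Z}. Hence
\[
N\,\E_{t-1}\Delta F_t\ge2Z_t(2z-Z_t)+V_t/v(N)-C_z'M^{2-p}.
\]
For $z\ne0$, the first term is close to $2z^2$ when $Z_t$ is close to $z$. For $z=0$, the second term is bounded below when $Z_t$ is small, because then $Y_t\ge\bar y/2$. So, for large $M$, the right side exceeds a positive constant on a fixed neighborhood of $z$.

At every date, $N\E_{t-1}\Delta F_t\ge-C$. This follows from Taylor's formula if $|Z_t|\le2M$, and from $F(Z_t)=0$ otherwise. Also $|\Delta F_t|\lesssim|\Delta_t|/(1+|Z_t|)$, since $F$ is Lipschitz with compact support. Thus $\E_{t-1}(\Delta F_t)^2\lesssim1/N$. As $F$ is bounded, for $J=J_0,J_1$,
\[
\sum_JN\,\E_{t-1}\Delta F_t=O_p(N+\sqrt{nN})=o_p(n).
\]
A fixed positive fraction of the dates must therefore lie outside the neighborhood.

\emph{Step 2: the design is nondegenerate.} By \eqref{tight}, w.h.p.\ the empirical laws of $Z_t$ over $J_0$ and $J_1$ have first absolute moment at most some $C_1$. Cover $[-C_1,C_1]$ by finitely many intervals $(z-c_z,z+c_z)$. By Step 1, w.h.p.\ both empirical laws lie in the set of probability measures $\nu$ such that $\int|u|\,d\nu\le C_1$ and $\nu(|u-z|\ge c_z)\ge c_z$ for each of these $z$. This set is weakly compact and contains no point mass. The continuous functionals
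\begin{equation}\label{func}
\inf_x\int\min(1,|u-x|)\,d\nu(u),\qquad\inf_{\|\beta\|=1}\int\frac{(\beta_0+\beta_1u)^2}{1+u^2}\,d\nu(u)
\end{equation}
are therefore bounded below on it.

It follows that $|\hat y-\bar y|\lesssim s$ and $\hat s\asymp s$ w.h.p. So $(1,\hat Z_t)$ is obtained from $(1,Z_t)$ by a bounded matrix with bounded inverse. The first functional at $x=-\bar y/s$, together with the moment bound, shows that $J_0$ has $\gtrsim n$ dates with $Y_t\ge cs$ and $|Z_t|\le C$. At these dates $Y_t\ge\max(cs,\bar y-Cs)\gtrsim N$. By (F2) and the bound $\E_{t-1}D_t^2\lesssim v(N)(1+Z_t^2)$, the normalizer in \eqref{sigos} satisfies $\hat\sigma^2\asymp nv(N)$ w.h.p.

\emph{Step 3: verification of (i)--(iv).} Take $w^l=w^{\mathrm{os},l}$, so that (iv) is trivial. By \eqref{Z}, $(w^l_t)^2V_t\lesssim1/n$, which gives (i). Write $d(Y_t)=\beta_0+\beta_1\hat Z_t$, where $\beta_1=(\alpha-\alpha')\hat s$. The second functional in \eqref{func} gives $A\gtrsim n\|\beta\|/\hat\sigma$. Hence $|\alpha'-\alpha|\lesssim A\hat\sigma/(ns)\asymp A/\sqrt{nN}$, which is (ii). Finally $|w^l_td(Y_t)|\le\|\beta\|/\hat\sigma\lesssim A/n$, which gives (iii).

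\subsubsection*{The excursion case}

Here $q(N)\to0$, $S=o(N)$ and $r^2=nS\ge n/2$.

\emph{Step 1: upper bounds for the histogram.} By Lemma~\ref{up}a), the event
\[
\Omega_0=\Big\{\max_{t\le n}Y_t\le M_0n,\ \ \sum_{t\le n}Y_t\le M_0nN\Big\}
\]
has high probability. On it, $\varphi_h\le\min(1,M_0N/h)$, and $\varphi_h=0$ for $h>M_0n$. With Lemma~\ref{up}c), this gives $\E[\varphi_h^2;\Omega_0]\lesssim q(h)^2$. Next,
\[
g(y)\lesssim\sum_h\varphi_h\,\kappa(h/y),\qquad\sum_hq(h)\kappa(h/y)\lesssim q(y),
\]
the latter by \eqref{qreg}. Minkowski's inequality yields $\E[g(y)^2;\Omega_0]\lesssim q(y)^2$. On $\Omega_0$ we also have $g(y)=g(M_0n)(M_0n/y)^2$ for $y\ge M_0n$. By \eqref{Sfacts}, $\E[\hat S;\Omega_0]\lesssim S$. Markov's inequality and a union bound over $O(\log n)$ levels now show that, w.h.p.,
\begin{equation}\label{histup}
\hat S\lesssim S,\qquad\varphi_h\le q(h)\log n\ \text{ for all dyadic }h,\qquad g\lesssim q\log n .
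\end{equation}

\emph{Step 2: the informative levels are visited in both halves of the sample.} By \eqref{Sfacts}, $q(y)\lesssim\sqrt{S/y}$ for $y\le n$. For $y\ge N$ we have $q(y)\le\min\{q(N)y/N,\,N/y\}$, so $\sum_{h>n}q(h)\lesssim\sqrt{q(N)}\to0$. By Lemma~\ref{up}c), uniformly in $y\ge1$,
\begin{equation}\label{above}
n^{-1}\E\#\{t\le n:Y_t>y\}\lesssim\sqrt{S/y}+o(1).
\end{equation}
Put $H=\min(n,N^2/S)$. Then $H/S\to\infty$. For $1\le h\le H$, Lemma~\ref{up}c) gives
\[
\frac1{nN}\sum_{t\le n}\E[Y_tf_h'(Y_t)]\lesssim\frac1N\sum_{j\ge0}2^jq(2^j)\min\Big(1,\frac{h^2}{4^j}\Big)\lesssim\frac{\sqrt{Sh}}N+\frac{h^2}{n^2},
\]
where we used $yq(y)\lesssim\sqrt{Sy}$ for $y\le n$ and $yq(y)\le N$ for $y>n$. So Lemma~\ref{down} with $m=n$ has $R\lesssim\sqrt{h/H}$.

Fix a large $M$, and call a dyadic $h\in[M^2S,H/M^2]$ \emph{regular}. Give it the weight $hq(h)^2$. The regions $y<S/4$ and $y>4N^2/S$ each contribute at most $S/4$ to the integral $S$. So at least $S/2$ comes from $[S/4,4H]$. For large $n$, every point of that interval is within a factor $8M^2$ of a regular level. By \eqref{qreg}, the regular levels have total weight at least $c_MS$, with $c_M>0$.

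Call a regular $h$ \emph{visited} if each of $J_0$ and $J_1$ has at least $nq(h)/M$ dates with $Y_t\in[h/M,Mh]$. By Lemma~\ref{down} and \eqref{above}, a regular level fails to be visited with probability at most $C/M+o(1)$, uniformly in $h$ and with $C$ independent of $M$. By Markov's inequality, the visited levels carry at least half of the total weight, except with probability $2C/M+o(1)$.

For a visited $h$, we have $g\ge M^{-5}q(h)$ on $[h/M,Mh]$. These bands lie in $[MS,\infty)$, and each point belongs to $O(\log M)$ of them. Sum over the visited levels, and recall that $M$ can be taken as large as we wish. For each fixed $B$, we obtain w.h.p.
\begin{equation}\label{histlow}
\hat S\gtrsim S,\qquad\sum_{t\in J_1}g(Y_t)Y_t\,\1\{Y_t>BS\}\gtrsim nS .
\end{equation}

\emph{Step 3: choice of the instruments.} By \eqref{above}, there is $B_0\ge2$ such that w.h.p.\ at most $n/6$ dates have $Y_t>B_0S$. By \eqref{histup} and \eqref{histlow}, $c_1S\le\hat S\le C_1S$ w.h.p. Fix $i$ with $2^ic_1\ge B_0$, and take $w^l=w^{\mathrm{ex},l,i}$. Then (iv) holds, and $1\le\hat h\asymp S$. Applying \eqref{histlow} again with $B=2^{i+1}C_1$, we have w.h.p.
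\begin{equation}\label{strength}
\sum_tw^1_t\gtrsim\sqrt{n/\hat h}\asymp r/\hat h,\qquad\sum_tw_t^2Y_t\gtrsim r .
\end{equation}
(The superscripts here are the index $l$.)

\emph{Step 4: verification of (i).} By Lemma~\ref{up}b), $\E\sum_tV_t\1\{Y_t\le BS\}\lesssim nS$. The same lemma, conditionally on $\mathcal F_{\lfloor n/2\rfloor}$ and on the event $Y_{\lfloor n/2\rfloor+1}\le M_0n$, gives
\[
\E_{\lfloor n/2\rfloor}\sum_{t\in J_1}g(Y_t)^2V_t\lesssim n\sum_hh\,g(h)^2\lesssim n\hat S .
\]
This proves the first part of (i) for both instruments.

For $y\le M_0n$, \eqref{Sfacts} gives $yq(y)\lesssim r$. By \eqref{histup} and $q(y)v(y)\le y$, we get $g(y)^2v(y)\lesssim r\log^2n$. So for $l=2$ the maximum in (i) is $\lesssim r^{-1}\log^2n$.

For $l=1$ the maximum is $\lesssim v(\hat h)/(n\hat h)=\hat h/\{n\rho(\hat h)\}$. This is at most $n^{-1/4}$ if $\hat h\le n^{3/4}$. Otherwise, the bound $q(y)\le\rho(\hat h)\max(1,y^2/\hat h^2)/y$ gives
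\[
S\le\rho(\hat h)^2(1+n^3/\hat h^4)\le2\rho(\hat h)^2,
\]
and the maximum is $\lesssim\sqrt S/n\lesssim n^{-1/2}$.

\emph{Step 5: verification of (ii) and (iii).} Let $y_l=\sum w^l_tY_t/\sum w^l_t$, so that $y_1\le\hat h$ and $y_2>2\hat h$. Since $d$ is affine, \eqref{strength} gives
\[
|d(y_1)|\lesssim A\hat h/r,\qquad|d(y_2)|\lesssim Ay_2/r .
\]
As $y_2-y_1\ge y_2/2$, the slope of $d$ is $O(A/r)$. This is (ii). It follows that $|d(y)|\lesssim A(\hat h+y)/r$. For $l=1$, the sum in (iii) is thus $\lesssim A^2\hat h/r^2\asymp A^2/n$. For $l=2$, \eqref{histup} gives
\[
\sum_tg(Y_t)^2Y_t^2\lesssim n\max_h(h\varphi_h)\sum_hh\,g(h)^2\lesssim n\hat S\,r\log n,
\]
so the sum in (iii) is $\lesssim A^2r^{-1}\log n$. This completes the proof of Theorem~\ref{length}.\qed

\subsection{Proof of Theorem \ref{lower}}\label{plower}

\subsubsection*{Part a)}

We prove that
\begin{equation}\label{info}
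\sum_{t\le n}\frac{(X_{t-1}-x_0)^2}{v(Y_t)}=O_p(r^2)
\end{equation}
for a nonrandom $x_0=O(r)$, with $x_0=0$ under (1) or (2). We may pass to subsequences. For $x_0=0$, the sum is at most $\sum\rho(Y_t)$.

\emph{Condition (1).} Under Assumption~\ref{A3}(b), the bound \eqref{expup} holds and $\rho(y)/y$ is nondecreasing. So w.h.p.\ $\sum\rho(Y_t)\lesssim\rho(N\alpha^n)\sum_t\alpha^{t-n}\lesssim r^2$. From now on Assumption~\ref{A3}(a) holds. Under (1) we have $N\asymp n$, and Lemma~\ref{up}a) gives $\sum\rho(Y_t)=O_p(N\rho(N))$. This suffices if $v(N)\le N$. Otherwise (2) holds.

\emph{Condition (2).} By Lemma~\ref{up}a), we need only consider levels $y\le Mn$. Let $B=2K$, and split these levels into three sets.

If $\rho(y)\le B\min(y,N)$, then $\rho(y)\le Byq(y)$. By Lemma~\ref{up}c) and \eqref{Sfacts}, these levels contribute $O(nS)$ in expectation.

If $y\le N$ and $\rho(y)>By$, then since $\rho(N)\le KN$ there is $y^*\in[y,N]$ with $\rho(y^*)=By^*$. Then $q(y^*)=1$, so $\rho(y)\le By^*\lesssim S$ by \eqref{Sfacts}. These levels also contribute $O(nS)$.

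The remaining levels, if any, lie above a point $L\in[N,Mn]$ with $\rho(L)=BN$. Here $q(L)=N/L$, so $N^2/L\lesssim S$. If $\alpha\ge1-1/n$, then $L\asymp N\asymp n$, and $\rho(y)\lesssim N\lesssim S$ on $[L,Mn]$. Otherwise $\alpha=1-1/N$. Since $Kv(y)\le y^2/(2N)$ for $y\ge L$, and $\E Y_t\lesssim N$,
\[
\E Y_{t+1}^2\le\Big(1-\frac1{2N}\Big)\E Y_t^2+CN+K\,\E[v(Y_t);Y_t\le L].
\]
By Lemma~\ref{up}b), the last terms sum to $O(nL)$, so $\sum_t\E Y_t^2\lesssim nNL$. The expected contribution of the levels above $L$ is thus $\lesssim nNL/v(L)=BnN^2/L\lesssim nS$.

\emph{Condition (3).} In view of the preceding cases, with a larger $K$ if needed, we may assume that $\alpha=1-1/N$ and $v(N)/N\to0$. Then $N\to\infty$ and $r^2\asymp nN+N^3/v(N)$. Take $x_0=\mu N$, so that $X_{t-1}-x_0=sZ_t$. The dates with $Y_t>\bar y/2$ contribute $\lesssim N\sum Z_t^2$, which is $O_p(r^2)$ by \eqref{Z2}.

For the other dates, we claim that
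\begin{equation}\label{low}
\E\#\{t\le n:Y_t\le\min(h,\bar y/2)\}\lesssim h\,\{1+nv(N)/N^2\},\qquad1\le h\le\bar y .
\end{equation}
Condition (3) gives $\sum_{h\le\bar y}h/v(h)\lesssim N/v(N)$. So \eqref{low} bounds the expected contribution of these dates by a multiple of $N^2\{N/v(N)\}\{1+nv(N)/N^2\}\asymp r^2$, as required.

It suffices to prove \eqref{low} for $h$ above a large constant. Let $\lambda=1/K$, and put
\[
F(y)=h^{1+\lambda}(h+y)^{-\lambda},\qquad G(y)=F(y)-F(\bar y)-F'(\bar y)(y-\bar y).
\]
The function $G$ is convex and nonnegative, it vanishes at $\bar y$, and $G(Y_1)\le h$. The point $u=Y_t+b_t=Y_t+(\bar y-Y_t)/N$ lies between $Y_t$ and $\bar y$, so $G(u)\le G(Y_t)$. If $Y_t\le\bar y/2$, then $b_t\asymp1$ and $(h+u)/(h+\bar y)\le5/6$. In that case
\[
G(u)-G(Y_t)\le b_tG'(u)\le-c\{h/(h+Y_t)\}^{1+\lambda}.
\]
Further, whenever $u+x\ge0$,
\[
F(u+x)-F(u)-F'(u)x\le Chx^2/(h+u)^2 .
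\]
For $x\ge-(h+u)/2$ this is Taylor's formula, and for smaller $x$ the left side is at most $h$. Since $u\ge Y_t/2$, we conclude that
\[
\E_{t-1}G(Y_{t+1})-G(Y_t)\le-c\Big(\frac h{h+Y_t}\Big)^{1+\lambda}\1\{Y_t\le\bar y/2\}+\frac{C'h\,v(Y_t)}{(h+Y_t)^2}.
\]
As $v(y)\le y^{1-\lambda}$, the last term is at most $C'h^{-\lambda}\{h/(h+Y_t)\}^{1+\lambda}$. For large $h$ it is absorbed by half of the first term when $Y_t\le\bar y/2$. When $Y_t>\bar y/2$, it is $\lesssim hv(N)/N^2$. Summing over $t$ gives \eqref{low}.

\subsubsection*{Part b)}

Put $\mu'=\mu-(\alpha'-\alpha)x_0=\mu+o(1)$, and denote the two laws by $P$ and $P'$. Their conditional means differ by $(\alpha'-\alpha)(X_{t-1}-x_0)$. In the gamma family with fixed variance $V$, the Fisher information for the mean is
\[
\{4k\,\psi_1(k)-3\}/V\le(1+4/k)/V,
\]
where $k$ is the shape parameter and $\psi_1(k)\le k^{-1}+k^{-2}$ is the trigamma function. The shape is bounded below along the segment joining the two means. Let $H_t$ be one minus the Hellinger affinity of the two transition laws from $X_{t-1}$. Then
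\[
H_t\lesssim(\alpha'-\alpha)^2(X_{t-1}-x_0)^2/v(Y_t).
\]
By \eqref{info}, applied to the gamma model, $\sum H_t\to0$ in $P$-probability.

We finish with the standard stopping argument for Hellinger processes \citep[Chapter V]{JS}. Fix $\zeta\in(0,1)$. Let $Q$ use the transition of $P'$ at date $t$ as long as $H_1+\dots+H_t\le\zeta$, and that of $P$ afterwards. The square root of the likelihood ratio of $Q$ to $P$, divided by the product of the conditional affinities, is a $P$-martingale with mean one. That product is at least $1-\zeta$. Hence the affinity of $P$ and $Q$ is at least $1-\zeta$, and $d_{TV}(P,Q)\le\sqrt{2\zeta}$. Since $Q$ and $P'$ agree on $\{\sum H_t\le\zeta\}$,
\[
d_{TV}(P,P')\le2\sqrt{2\zeta}+P\Big(\sum H_t>\zeta\Big).
\]
Let $n\to\infty$ and then $\zeta\to0$.\qed

\subsection{Proof of Corollary \ref{test}}\label{ptest}

a) The negative statement is Theorem~\ref{lower}b) at $\alpha=1$. For the positive one, by Theorem~\ref{length} it suffices to show that $r_n(\alpha,v)/k_n\to\infty$. We may pass to subsequences.

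By \eqref{Sfacts}, $r^2\asymp nS+\rho(N)\min\{\rho(N),N\}$. If $n/k_n$ is bounded, then $N\asymp n$, and this gives $r_n(\alpha,v)\asymp r_n(1,v)$.

If $n/k_n\to\infty$, then $N=k_n$ and
\[
S=\int_1^n\min\{y,\rho(y),k_n\}^2\,y^{-2}\,dy .
\]
Fix $M>1$ and let $n$ be large. If $\rho(n/M)\ge k_n$, integration over $[n/M,n]$ gives $nS\ge(M-1)k_n^2$. Otherwise $\rho\le M^2k_n<n$ on $[1,n]$, and then $nS\ge M^{-4}r_n(1,v)^2$. Hence
\[
r_n(\alpha,v)/k_n\ge\min\big\{\sqrt{M-1},\ M^{-2}r_n(1,v)/k_n\big\}.
\]
Since $M$ is arbitrary, the left side tends to infinity.

b) If $v(y)/y$ is bounded and $k_n=o(n)$, then $r\gtrsim\sqrt{nk_n}$, so $r/k_n\to\infty$. By Theorem~\ref{length}, $\cC_n$ lies below $1-1/(2k_n)<1-\Gamma/n$ with probability tending to one.

If $v(y)/y$ is unbounded, then $v(n)/n\to\infty$ along a subsequence. Along it, $r_n(1,v)^2=nS=o(n^2)$. Take $k_n=\sqrt{n\,r_n(1,v)}$ on this subsequence and $k_n=\sqrt n$ elsewhere. Then $k_n\to\infty$ and $k_n=o(n)$, while $k_n/r_n(1,v)\to\infty$ on the subsequence. By a), the power of any test of level $\varepsilon$ is at most $\varepsilon+o(1)$ there.\qed

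\end{document}
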